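\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\EC}{\mathit{2EC}}
\newcommand{\ECLP}{\mathit{2EC}^{\mathrm{LP}}}
\newcommand{\gap}{\alpha\mathit{2EC}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the 6/5 Bound for the 2-Edge Connected
Subgraph Problem at Half-Triangle Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\EC$ asks for a cheapest 2-edge connected spanning
multi-subgraph of a complete graph with non-negative edge costs. Its linear
programming relaxation is conjectured to have integrality gap $\frac65$.
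Boyd and Legault proved this for cost functions optimized at half-triangle
solutions. We give a simpler proof of their theorem, in a slightly stronger
form. The main step is a weighted induction on cubic 3-edge connected graphs
that uses a single reduction, with no averaging over edges and no gluing
along 3-edge cuts. The half-triangles are then restored by one deterministic
rule. The proof also yields a polynomial-time algorithm.
\end{abstract}

\noindent\textbf{Key words.} 2-edge connected subgraph problem, integrality
gap, convex combination, cubic graph.

\section{Introduction}

Let $K_n=(V,E)$ be a complete graph with edge costs $c\in\Real^E_{\ge0}$. In
the \emph{2-edge connected subgraph problem} ($\EC$) we must buy copies of
edges, as cheaply as possible, so that they form a 2-edge connected graph on
$V$. Write $\delta(S)$ for the set of edges with exactly one end in $S$, and
$x(F)$ for $\sum_{e\in F}x_e$. Then $\EC$ is the integer program
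\begin{equation}\label{ilp}
\begin{aligned}
\text{Minimize}\quad & cx\\
\text{Subject to}\quad & x(\delta(S))\ge 2
   &&\text{for all }\emptyset\ne S\subsetneq V,\\
 & x_e\in\mathbb{Z}_{\ge0} &&\text{for all }e\in E.
\end{aligned}
\end{equation}
Allowing non-negative real values in (\ref{ilp}) gives the relaxation $\ECLP$.
Its \emph{integrality gap} $\gap$ is the supremum of $\OPT(\EC)/\OPT(\ECLP)$
over all instances with $\OPT(\ECLP)>0$. The bounds
$\frac65\le\gap\le\frac32$ can be found in the work of Alexander, Boyd and
Elliott-Magwood, who proposed that the lower one is the truth.

\begin{conjecture}[\cite{ABE}]\label{conj}
$\gap=\frac65$.
\end{conjecture}

A feasible solution $x^*$ of $\ECLP$ is a \emph{half-triangle solution} if its
entries lie in $\{0,\frac12,1\}$, if $x^*(\delta(\{v\}))=2$ for every vertex
$v$, and if the edges of value $\frac12$ (\emph{half-edges}) form
vertex-disjoint triangles. The edges of value 1 (\emph{1-edges}) then form
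paths between the triangles, called \emph{1-paths}, or a Hamilton cycle if
there are no triangles. The instances in \cite{ABE} whose ratio tends to
$\frac65$ are optimized at such solutions.

Carr and Ravi \cite{CR} proved the upper bound $\frac43$ at half-integer
solutions, and Boyd et al.\ \cite{BCC} later simplified their proof. Boyd and
Legault \cite{BL} proved Conjecture~\ref{conj} at half-triangle solutions.
Their key lemma says that in a cubic 3-edge connected graph, the vector with
all entries $\frac45$ is an average of 2-edge connected spanning subgraphs.
They prove it by gluing along proper 3-edge cuts and, when there are none, by
reducing the graph at every edge and averaging the results. Legault \cite{L}
improved $\frac45$ to $\frac79$ by a longer argument of the same kind. Neither
proof runs in polynomial time. Haddadan and Newman \cite{HN} obtained
$\frac78$ in polynomial time, which gives the factor $\frac65+\frac1{120}$ at
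half-triangle solutions.

In this paper we reprove the main theorem of \cite{BL}, using no outside
results except Hall's theorem and separation by a hyperplane. The proof is
simpler in three places.
\begin{enumerate}
\item The key lemma is proved by reducing at one edge, a heaviest edge inside
a minimal shore of a 3-edge cut. This replaces both the averaging and the
gluing along 3-edge cuts.
\item Each triangle is assigned an incident 1-edge of its own. One table with
four rows then gives every half-edge exactly the required frequency. There are
no further random choices, no exceptional triangles and no exceptional small
graph.
\item The theorem involves a specified 1-edge, which in \cite{BL} may not lie
in a 2-edge cut. We drop this hypothesis, so the induction can split at an
arbitrary 2-edge cut.
\end{enumerate}

Several ingredients come from earlier work. The three-step plan, the reduction
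that deletes an edge and suppresses its ends, the ways of traversing a
triangle, and the gluing along 2-edge cuts are from \cite{BL}. Replacing an
induction on convex combinations by an induction on modified, possibly
negative, weights is the idea that \cite{BCC} applied to the theorem of Carr
and Ravi; it is akin to the local-ratio method \cite{BE}. Edges whose
reduction preserves 3-connectivity are a classical subject \cite{HJSW}, and
minimal shores are a standard place to look for reductions (see \cite{CF} for
a recent use). To our knowledge, what is new is the choice of edge in item~1,
the rule in item~2 and the extension in item~3.

As in \cite{CR,BL}, the bound comes from convex combinations, which we describe
in probabilistic language. A vector $y$ is a \emph{convex combination} if there
is a random 2-edge connected spanning multi-subgraph $H$, taking finitely many
values, in which each edge $e$ has expected multiplicity $y_e$. For any costs
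$c$, some value of $H$ then costs at most $cy$. Our goal is therefore to show
that $\frac65x^*$ is a convex combination.

\section{Main Result}

Graphs may have parallel edges. We write $d(S)=|\delta(S)|$, and we call $S$ and
its complement the \emph{shores} of the cut $\delta(S)$. An edge is
\emph{inside} $S$ if both its ends are in $S$. We use the fact that a graph
stays 2-edge connected when we subdivide an edge, identify two vertices, or add
an \emph{ear}, that is, a path (possibly closed) whose ends are old vertices and
whose inner vertices are new.

We first treat cubic 3-edge connected graphs, then replace their vertices by
triangles, and finally restore the 1-paths.

\begin{definition}
A set $R$ of edges of a graph $K$ is \emph{deletable} if the spanning subgraph
$K-R$ is 2-edge connected.
\end{definition}

\begin{lemma}\label{fifth}
Let $K=(V,E)$ be a cubic 3-edge connected graph.
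\begin{enumerate}
\item[(i)] For every $w\in\Real^E$ there is a deletable set $R$ with
$w(R)\ge\frac15w(E)$.
\item[(ii)] There is a random deletable set that contains each edge with
probability exactly $\frac15$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (ii) failed, a hyperplane would separate the all-$\frac15$ vector from the
incidence vectors of the deletable sets, contrary to (i). So it suffices to
prove (i), which we do by induction on $|V|$. Subsets of deletable sets are
deletable, so we may assume $w\ge0$: raise the negative weights to zero, and
discard those edges from $R$ afterwards. If $|V|=2$, then $K$ consists of three
parallel edges, and we delete a heaviest one. Now let $|V|\ge4$. Then $K$ has no
parallel edges, since at most two edges would leave their pair of ends.

\smallskip
\emph{Choosing an edge.} If a set $S$ with $d(S)=3$ is split into non-empty
parts $A$ and $B$, then $\frac12(d(A)+d(B)-3)\ge\frac32$ edges join $A$ to $B$.
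Hence
\begin{equation}\label{two}
\text{a cut that splits a shore of a 3-edge cut has at least two edges inside
that shore.}
\end{equation}
Let $S$ be inclusion-minimal subject to $d(S)=3$ and $|S|\ge2$. The complement
of a vertex satisfies both conditions, so $S$ exists. By (\ref{two}), each
vertex of $S$ meets at least two edges inside $S$. Let $e=uv$ be a heaviest edge
inside $S$. Name the other edges at $u$ as $f,f'$ and those at $v$ as $g,g'$,
with $f'$ and $g'$ inside $S$. Thus
\begin{equation}\label{light}
w_{f'}\le w_e\quad\text{and}\quad w_{g'}\le w_e .
\end{equation}

Every 3-edge cut containing $e$ has a one-vertex shore. Indeed, such a cut
splits $S$. It cannot also split $V\setminus S$, or it would have four edges by
(\ref{two}). So one of its shores is a proper subset of $S$, and by minimality
this is a single vertex.

\smallskip
\emph{Reducing.} Form a cubic graph $K'=(V\setminus\{u,v\},E')$ by deleting $e$
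and suppressing $u$ and $v$. The edge that replaces $f,f'$ is again called $f$,
and the one that replaces $g,g'$ is again called $g$, so that
$E'=E\setminus\{e,f',g'\}$.

The graph $K'$ is 3-edge connected. To see this, extend a cut of $K'$ to a cut
of $K$ by placing $u$ with the other end of $f'$, and $v$ with the other end of
$g'$. The only edge that the cut can gain is $e$. If it gains $e$, then both
shores have at least two vertices, so the extended cut has at least four edges.
Either way, the original cut has at least three.

Define $w'$ on $E'$ by subtracting $w_e$ from the weights of $f$ and $g$ and
keeping the other weights. By (\ref{light}),
\[
w'(E')=w(E)-3w_e-w_{f'}-w_{g'}\ \ge\ w(E)-5w_e .
\]
By induction, $K'$ has a deletable set $R'$ with $w'(R')\ge\frac15w(E)-w_e$.

\smallskip
\emph{Recovering $w_e$.} If $R'$ contains neither $f$ nor $g$, take
$R=R'\cup\{e\}$. Then $w(R)=w'(R')+w_e$, and $K-R$ is a subdivision of $K'-R'$.

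Otherwise, say $f\in R'$, and take $R=R'$. Then $w(R)\ge w'(R')+w_e$, because
$f$ regains its weight. If $g\notin R'$, we obtain $K-R$ from $K'-R'$ by
subdividing $g$ with $v$ and adding the ear $e,f'$. If $g\in R'$, we obtain it
by adding the ear $g',e,f'$. In all cases $R$ is deletable and
$w(R)\ge\frac15w(E)$.
\end{proof}

For a cubic 2-edge connected graph $K$, let $K^\triangle$ be the graph obtained
by replacing each vertex $v$ with a triangle. The triangle has one corner $v_e$
for each edge $e$ at $v$, and an edge $e=uv$ of $K$ now joins $u_e$ to $v_e$. We
call the edges of $K$ \emph{1-edges} and the sides of the triangles
\emph{half-edges}.

Take the support graph of a half-triangle solution $x^*$ with at least one
triangle, and replace each 1-path by a single edge. The result has the form
$K^\triangle$, where $K$ is obtained by shrinking the triangles; $K$ is 2-edge
connected because $x^*$ is feasible. In particular, the \emph{simple
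half-triangle graphs} of \cite{BL}, which are the support graphs whose 1-paths
are already single edges, all have this form.

\begin{definition}
Let $G=K^\triangle$ and let $p$ be a 1-edge. We say that $Q(G,p)$ holds if $G$
has a random 2-edge connected spanning multi-subgraph in which
\begin{enumerate}
\item[(a)] each half-edge appears once with probability $\frac35$, and is
otherwise absent;
\item[(b)] $p$ appears once with probability $\frac45$, and is otherwise absent;
\item[(c)] each other 1-edge appears once with probability $\frac45$, and
otherwise appears twice.
\end{enumerate}
\end{definition}

The expected multiplicities are $\frac35$, $\frac45$ and $\frac65$, so this is
the property $Q(G,p)$ of \cite{BL}. The main theorem there is the following
statement for edges $p$ that lie in no 2-edge cut.

\begin{theorem}\label{main}
Let $K$ be a cubic 2-edge connected graph and let $G=K^\triangle$. Then $Q(G,p)$
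holds for every 1-edge $p$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $K$.

\medskip\noindent
\textbf{Case 1.} \emph{$K$ is 3-edge connected.}

Each vertex of $K$ meets at least two edges other than $p$, and each edge has
two ends, so any $t$ vertices meet at least $t$ such edges. By Hall's theorem we
can assign to each vertex $v$ an incident edge $z(v)\ne p$, with no edge
assigned twice.

Let $R$ be the random deletable set of Lemma~\ref{fifth}(ii). It contains at
most one edge at each vertex, since $K-R$ has minimum degree at least two. We
build a multi-subgraph $H$ of $G$ from $R$. Take each 1-edge outside $R$ once
and each 1-edge in $R\setminus\{p\}$ twice, and omit $p$ if $p\in R$. This gives
(b) and (c). At a vertex $v$ with edges $a$, $b$ and $z=z(v)$, take the
half-edges marked below.
\[
\begin{array}{c|c|ccc}
\text{edge of $R$ at $v$} & \text{probability} & v_av_b & v_av_z & v_bv_z\\
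\hline
\text{none} & 2/5 &         & \bullet & \bullet\\
a           & 1/5 & \bullet & \bullet &        \\
b           & 1/5 & \bullet &         & \bullet\\
z           & 1/5 & \bullet &         &
\end{array}
\]
Each half-edge is taken with probability $\frac35$, which is (a).

The chosen half-edges and the 1-edges outside $R$ form a subdivision of $K-R$,
which is 2-edge connected. The only vertices of $G$ that it misses are the
corners $v_z$ in the last row of the table. Such a corner is joined by two
copies of $z$ to the other end of $z$. That end does lie in the subdivision,
because $z$ is assigned only to $v$. Hence $H$ is spanning and 2-edge connected.

\medskip\noindent
\textbf{Case 2.} \emph{$K$ has a 2-edge cut.}

The two edges of the cut have no common end in $K$, since the third edge at that
end would be a bridge. Add to each shore a new edge joining its two ends of the
cut edges. This gives smaller cubic graphs $K_1$ and $K_2$, numbered so that $p$
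is not inside the first shore. Both are 2-edge connected: each of their cuts has
a shore $A$ containing at most one end of the new edge, and so has size $d(A)$,
measured in $K$.

In $G$, write the cut edges as $hi$ and $jk$, so that the new 1-edges are $hj$
in $K_1^\triangle$ and $ik$ in $K_2^\triangle$. If $p$ is in the cut, choose the
labels so that $p=hi$, and let $p'=ik$. Otherwise let $p'=p$. By induction there
are random multi-subgraphs $H_1$ for $Q(K_1^\triangle,hj)$ and $H_2$ for
$Q(K_2^\triangle,p')$. Let $m$ be the multiplicity of $ik$ in $H_2$. The events
$hj\in H_1$ and $m=1$ both have probability $\frac45$, so we can sample $H_1$
and $H_2$ jointly in such a way that these events coincide.

Form $H$ from $H_1\cup H_2$ by removing all copies of $hj$ and $ik$ and adding
$m$ copies of $hi$, together with one copy of $jk$ if $m=1$ and two copies
otherwise. Then $hi$ inherits the distribution of $ik$, the edge $jk$ satisfies
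(c), and all other edges keep their distributions. So (a), (b) and (c) hold.

It remains to check that $H$ is 2-edge connected. The graph $H_1-hj$ is
connected. Contracting it in $H$ gives $H_2$ with the copies of $ik$ rerouted
through one new vertex (if $m\ge1$), or with a new vertex attached by a double
edge (if $m=0$). This graph is 2-edge connected, so $H$ is connected and any
bridge of $H$ lies in $H_1-hj$. If $m\ne1$, then $H_1-hj=H_1$, which has no
bridge. If $m=1$, the same argument with the sides exchanged places any bridge
in $H_2-ik$ as well, so again there is none.
\end{proof}

Now let $x^*$ be a half-triangle solution. If it has no triangles, take its
Hamilton cycle once with probability $\frac45$ and twice otherwise. If it has
triangles, apply Theorem~\ref{main} to the associated graph $K^\triangle$ and
any 1-edge $p$. Add two copies of $p$ whenever it is absent, and then replace
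each copy of a 1-edge by a copy of its 1-path. This preserves 2-edge
connectivity, and the result is spanning because every 1-path is used. In both
cases each edge $e$ has expected multiplicity $\frac65x^*_e$. So for any costs
$c$, some outcome costs at most $\frac65cx^*$, which equals $\frac65\OPT(\ECLP)$
if $x^*$ is optimal for $c$. Together with the examples of \cite{ABE}, this
gives the result of Boyd and Legault.

\begin{corollary}\label{cor}
For every half-triangle solution $x^*$, the vector $\frac65x^*$ is a convex
combination. Over the cost functions optimized at half-triangle solutions, the
integrality gap of $\ECLP$ is exactly $\frac65$.
\end{corollary}

\begin{remark}
The convex combination in Corollary~\ref{cor} can be found in polynomial time,
so the additional $\frac1{120}$ in \cite{HN} is not needed. The proof of
Lemma~\ref{fifth}(i) is a polynomial-time algorithm: it makes one recursive
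call, and $S$ can be found by testing all triples of edges. We combine it with
the decomposition theorem of Carr and Vempala \cite{CV}, in the following form.
Let $\mathcal Z$ be a family of 0--1 vectors and let $y\ge0$ be rational.
Suppose that a polynomial-time algorithm finds, for each rational $c\ge0$, some
$\chi\in\mathcal Z$ with $c\chi\le cy$. Then a weighted average of members of
$\mathcal Z$ that is coordinatewise at most $y$ can be computed in polynomial
time.

Apply this to the complements of deletable sets, with $y$ the all-$\frac45$
vector. Then put edges back until each has frequency exactly $\frac45$,
splitting at most one term per edge. This lists the distribution of
Lemma~\ref{fifth}(ii). Case~1 of Theorem~\ref{main} does not increase the number
of terms. In Case~2, lay out the probabilities for $H_1$ and for $H_2$ as two
partitions of $[0,1]$ into intervals, with the matched events first, and take
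the common refinement. The number of terms is at most the sum of the two
numbers, and any common denominator is preserved. The final list therefore has
polynomial size, and its cheapest term costs at most $\frac65cx^*$.
\end{remark}

\end{document}
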